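\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Digit blocks of growing length in the primes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Hanna's prime number theorem and
M\"obius randomness principle for functions counting blocks of digits whose
length grows with the integer, with a slightly stronger bound. The sums of type I
and II are both estimated by Parseval's identity and the Cauchy--Schwarz
inequality. For the sums of type II, the main observation is that a product $mn$,
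read modulo $D^2$, is linear once the classes of $m$ and $n$ modulo $D$ are fixed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gelfond \cite{Gelfond} asked how the sum of the digits of a prime is distributed
in residue classes, and Mauduit and Rivat answered him in \cite{MR10}. Kalai then
raised the question of the orthogonality of the M\"obius function to
$(-1)^{Q(n)}$, where $Q$ is a polynomial of low degree in the binary digits of
$n$. The linear case was settled by Green \cite{Green} and Bourgain
\cite{Bourgain}. The basic quadratic example is the Rudin--Shapiro sequence, for
which Tao sketched an argument \cite{Tao}, and which Mauduit and Rivat
\cite{MR15} treated by a general method with an explicit error term. Their method
was extended to general block counts by Hanna \cite{Hanna1} and to automatic
sequences by M\"ullner \cite{Mullner}.

In \cite{Hanna2}, Hanna went beyond automatic sequences by letting the length of
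the blocks grow. Fix an integer $q\ge2$, let $\epsilon_i(n)$ be the digit of
$q^i$ in the base $q$ expansion of $n$, and put
$T_q(x)=\lfloor\log x/\log q\rfloor$ and $e(t)=\exp(2\pi it)$. For $\alpha\in\R$
and a non-decreasing function $P$ with positive integer values, let
\[
a_P(n)=\sum_{i\ge0}\epsilon_i(n)\cdots\epsilon_{i+P(T_q(n))}(n),
\qquad f_P(n)=e(\alpha a_P(n)),
\]
and, with $\|\alpha\|$ the distance from $\alpha$ to $\Z$,
\begin{equation}\label{eq:gamma}
\gamma_P(l,k)=l\left(1-\frac{\log\bigl(q^{P(k)}-8\sin^2(\pi\|\alpha\|/4)\bigr)}
{P(k)\log q}\right).
\end{equation}
We prove the following statement. Throughout, implied constants depend only on
$q$.

\begin{theorem}\label{thm:main}
Let $P:\N\to\{1,2,\dots\}$ be non-decreasing, let $\alpha,\vartheta\in\R$ and
$x\ge2$, and put $L=T_q(x)$. Then
\begin{equation}\label{eq:main}
\Bigl|\sum_{n\le x}\Lambda(n)f_P(n)e(\vartheta n)\Bigr|
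\ll(\log x)^3\,x\,q^{-\frac1{32}\gamma_P(L/120,\,L)}.
\end{equation}
The same bound holds with the M\"obius function $\mu$ in place of the von Mangoldt
function $\Lambda$.
\end{theorem}

This contains the main result of \cite{Hanna2}, Th\'eor\`eme 1.1. That theorem
has $(\log x)^{3+\omega(q)/4}$ in place of $(\log x)^3$ and $\frac1{64}$ in place
of $\frac1{32}$, and it assumes that $P(y)\le c\log y$ for large $y$, with some
$c<1/\log q$.

\begin{remark}
The growth condition serves only to make the bound non-trivial. Under it, for
large $L$,
\[
\gamma_P(L/120,L)\ge\frac{\sin^2(\pi\|\alpha\|/4)}{15}\cdot
\frac{L^{1-c\log q}}{\log L},
\]
so the right side of \eqref{eq:main} is $o(x)$ for $\alpha\notin\Z$. One may also
let $P$ vanish at finitely many arguments: replacing it by $\max(P,1)$ alters only
finitely many terms of the sum.
\end{remark}

The only facts about arithmetic functions that we quote are the elementary bounds
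\begin{equation}\label{eq:elementary}
\sum_{n\le y}\Lambda(n)\ll y,\qquad
\sum_{n\le y}\tau(n)^2\ll y(\log 2y)^3\qquad(y\ge1),
\end{equation}
where $\tau$ is the divisor function.

\section{Notation}

A \emph{power of $q$} is a number $q^j$ with $j\ge0$ an integer, and $n\bmod B$
denotes the residue of $n$ in $[0,B)$. Only the class of $\alpha$ modulo $1$
matters, so we assume $|\alpha|\le1/2$ and put
\[
\sigma=8\sin^2(\pi\alpha/4)=4-4\cos(\pi\alpha/2)<6/5.
\]
Until Section \ref{sec:P} the length of the blocks is fixed. For an integer
$p\ge1$ we write
\[
F(n)=F_p(n)=e\Bigl(\alpha\sum_{i\ge0}\epsilon_i(n)\cdots\epsilon_{i+p}(n)\Bigr),
\qquad K=q^p,\qquad
\eta=\eta_p=\frac{\sigma}{9pq^p\log q}.
\]
Note that $0\le\eta<1/10$ and that $\eta_p$ is non-increasing in $p$.

For $m\ge1$, let $\rho(m)$ be the square root of the largest divisor of $m$ all
of whose prime factors divide $q$. The function $\rho$ is completely
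multiplicative, and $(m,B)\le\rho(m)^2$ for every power $B$ of $q$. The series
$\sum d^{-1/2}$, taken over the integers $d$ all of whose prime factors divide
$q$, converges. Hence
\begin{equation}\label{eq:rho}
\sum_{m\le y}\rho(m)\ll y,\qquad\sum_{m\le y}\frac{\rho(m)}m\ll\log 2y
\qquad(y\ge1).
\end{equation}

\section{Overview of the proof}

Between two consecutive powers of $q$, the function $f_P$ coincides with one of
the $F_p$. It is therefore enough to estimate the sum for $F_p$, uniformly in
$p$. This removes the need, met in \cite{Hanna2}, to follow the number of digits
of a product through the argument.

As in \cite{MR10,MR15}, Vaughan's identity leads to sums of type I and II, and in
the latter a short shift $n\mapsto n+r$ cancels the high digits of $mn$. What is
left is a correlation of $G(m(n+r))$ with $G(mn)$, where $G$ is periodic. This is
the hard part of \cite{MR15} and \cite{Hanna2}. There it requires a second van der
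Corput inequality, a second truncation, Vaaler's approximation to detect the
middle digits, a mean square estimate for the Fourier transform of the doubly
truncated function, and an analysis of the resulting exponential sums. Drappeau
and Hanna \cite{DH} recast that method so as to carry it to number fields. The
recent work of M\"ullner and Shubin \cite{MS}, which treats automatic sequences
in several bases at once, uses repeated truncations and Gowers norms.

We choose the period of $G$ to be a square $D^2$ and use
\[
(u+Ds)(v+Dt)\equiv uv+D(ut+vs)\pmod{D^2}.
\]
For fixed $u$ and $v$, the correlation then involves only linear forms in $s$ and
$t$, and Parseval's identity on $\Z/D\Z$ bounds it by the largest Fourier
coefficient of a string of digits. This is Lemma \ref{lem:key}, and it replaces
all the steps of \cite{MR15,Hanna2} just listed.

The ingredients of that lemma have precedents. Letting $m$ run through
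progressions modulo a power of $q$, so as to freeze the low digits, is the purpose
of the second differencing in \cite{MR10,MR15}. The congruence above is the usual
device for exponential sums to prime power moduli \cite[Chapter 12]{IK}. Bounding
two factors in mean square and a third uniformly is familiar from Roth's theorem
\cite{Roth}. We have not seen them combined in this way for digital functions.
For the sums of type I we factor the Fourier transform, as is customary
\cite{FM,MR15}; with three factors, Parseval's identity takes the place of the
large sieve.

Section \ref{sec:prepI} contains the two properties of $F$ that we use, and
Section \ref{sec:I} treats the sums of type I. The correlation estimate is proved
in Section \ref{sec:prepII} and applied to the sums of type II in Section
\ref{sec:II}. Section \ref{sec:end} gives the result for blocks of fixed length,
and Section \ref{sec:P} deduces Theorem \ref{thm:main}.

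\section{Preparations for the sums of type I}\label{sec:prepI}

These three lemmas will also serve for the sums of type II. The first is the
standard completion of a sum.

\begin{lemma}\label{lem:complete}
Let $Z\ge1$ be an integer and $\vartheta\in\R$. There are weights $W_k\ge0$,
depending only on $Z$ and $\vartheta$, with $\sum_{0\le k<Z}W_k\ll\log2Z$, such
that for every interval $I\subset[0,Z)$ and all complex numbers $z_n$,
\[
\Bigl|\sum_{n\in I}z_ne(\vartheta n)\Bigr|
\le\sum_{0\le k<Z}W_k\Bigl|\sum_{0\le n<Z}z_ne(kn/Z)\Bigr|.
\]
\end{lemma}

\begin{proof}
Expand $\mathbf 1_I(n)e(\vartheta n)$, for $0\le n<Z$, in the characters
$e(kn/Z)$. The coefficients are geometric sums, of modulus at most
$W_k=\min\bigl(1,(2Z\|\vartheta-k/Z\|)^{-1}\bigr)$.
\end{proof}

\begin{lemma}\label{lem:split}
If $A$ is a power of $q$, then
$F(n)=F(n\bmod AK)\,F(\lfloor n/A\rfloor)$ for all $n\ge0$.
\end{lemma}

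\begin{proof}
Let $A=q^j$. The products $\epsilon_i(n)\cdots\epsilon_{i+p}(n)$ with $i\ge j$ are
those of $\lfloor n/A\rfloor$. The products with $i<j$ are those of
$n\bmod q^{j+p}$, whose remaining products vanish.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $A$ and $D$ be powers of $q$, let $0\le u<A$ be an integer, and let $t\in\R$.
Then
\[
\Bigl|\sum_{0\le w<D}F(u+Aw)e(tw)\Bigr|\le2D^{1-\eta}.
\]
\end{lemma}

\begin{proof}
Write $D=q^\lambda$ and $J=\lfloor\lambda/(2p+1)\rfloor$. We average over the
$\lambda$ digits of $w$, which are independent and uniformly distributed. For
$0\le j<J$, single out the pair of digits in positions $(2p+1)j$ and $(2p+1)j+p$,
and fix for the moment all digits outside these pairs. A string of $p+1$
consecutive positions meets at most one pair, and each pair lies in exactly one
such string. The average over the pairs is therefore, up to a factor of modulus
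$1$, the product of the numbers
\[
E_j=\frac1{q^2}\sum_{0\le y,z<q}\phi_j(y)\psi_j(z)e(\alpha\pi_jyz),
\]
where $|\phi_j|=|\psi_j|=1$ and $\pi_j$ is the product of the $p-1$ digits lying
between the two members of the pair.

Always $|E_j|\le1$. Suppose that those $p-1$ digits all equal $1$, so that
$\pi_j=1$. For some $\xi\in\R$, the sum of the four terms indexed by a square
$\{y,y+1\}\times\{z,z+1\}$ has modulus at most
\[
|1+e(\xi)|+|1+e(\xi+\alpha)|
=2\max_{\pm}\bigl|\cos\pi\xi\pm\cos\pi(\xi+\alpha)\bigr|
\le4\cos(\pi\alpha/2)=4-\sigma.
\]
There are $\lfloor q/2\rfloor^2\ge q/3$ disjoint such squares, so
$|E_j|\le1-\sigma/(3q)$. Our supposition holds with probability $q^{1-p}$,
independently for different $j$. Since $J\ge\lambda/(3p)-1$, the full average has
modulus at most
\[
\Bigl(1-\frac{\sigma}{3q^p}\Bigr)^J
\le\exp\Bigl(\frac{\sigma}{3q^p}-\frac{\sigma\lambda}{9pq^p}\Bigr)
\le2D^{-\eta}.\qedhere
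\]
\end{proof}

\section{Sums of type I}\label{sec:I}

\begin{proposition}\label{prop:I}
Suppose that $K\le x^{1/20}$. For every integer $1\le m\le x^{2/5}$, every
interval $I\subset[1,x]$ and every $\vartheta\in\R$,
\[
\Bigl|\sum_{n:\ mn\in I}F(mn)e(\vartheta mn)\Bigr|
\ll\frac{\rho(m)}{m}\,x^{1-\eta/10}\log x.
\]
\end{proposition}

\begin{proof}
Let $X$ and $A$ be the powers of $q$ with $x<X\le qx$ and $A\le m<qA$, and put
$B=AK$. Then $X/B^2$ is a power of $q$ exceeding $x^{1/10}$. Let
$S(t)=\sum_{0\le k<X}F(k)e(tk)$. We apply Lemma \ref{lem:complete} with $Z=X$ and
detect divisibility by $m$ with additive characters. It then suffices to prove
that, for all $t\in\R$,
\begin{equation}\label{eq:Igoal}
\frac1m\sum_{a\bmod m}|S(t+a/m)|\ll\frac{\rho(m)}m\,x^{1-\eta/10}.
\end{equation}

Write $k=u+Bv+B^2w$ with $0\le u,v<B$ and $0\le w<X/B^2$, and put
$i=\lfloor u/A\rfloor$ and $j=\lfloor v/A\rfloor$, so that $0\le i,j<K$. Lemma
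\ref{lem:split}, used with $A$ and then with $B$, gives
\[
F(k)=F(u)F(i+Kv+KBw)=F(u)F(i+Kv)F(j+Kw).
\]
Grouping the terms according to $(i,j)$, we write $S(t)$ as a sum of $K^2$
products $S_1(t)S_2(Bt)S_3(B^2t)$, where
\begin{gather*}
S_1(t)=\sum_{\lfloor u/A\rfloor=i}F(u)e(tu),\qquad
S_2(t)=\sum_{\lfloor v/A\rfloor=j}F(i+Kv)e(tv),\\
S_3(t)=\sum_{0\le w<X/B^2}F(j+Kw)e(tw).
\end{gather*}
By Lemma \ref{lem:fourier}, $|S_3|\le2(X/B^2)^{1-\eta}$. The sums $S_1$ and $S_2$
run over $A\le m$ consecutive integers, and $a\mapsto Ba$ is $(m,B)$-to-one modulo
$m$. So Parseval's identity modulo $m$ gives
\[
\frac1m\sum_{a\bmod m}|S_1(t+a/m)|^2=A,\qquad
\frac1m\sum_{a\bmod m}|S_2(Bt+Ba/m)|^2\le\rho(m)^2A.
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{eq:Igoal} is at most
\[
2K^2\rho(m)A\,(X/B^2)^{1-\eta}=2\rho(m)\,\frac XA\,(X/B^2)^{-\eta},
\]
and \eqref{eq:Igoal} follows.
\end{proof}

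\section{Preparations for the sums of type II}\label{sec:prepII}

\begin{lemma}\label{lem:key}
Let $D$ be a power of $q$, and put $Q=D^2$ and $G(n)=F(n\bmod Q)$. For all
integers $r\ge1$ and $k$,
\[
\sum_{n\bmod Q}\Bigl|\sum_{m\bmod Q}G(m(n+r))\overline{G(mn)}\,e(km/Q)\Bigr|
\ll\rho(r)\,Q^2D^{-\eta}.
\]
\end{lemma}

\begin{proof}
Write $m=u+Ds$ and $n=v+Dt$ with $1\le u,v\le D$. The variables $s,t,w,h,j$ below
run over $\Z/D\Z$. Modulo $Q$ we have
\[
m(n+r)\equiv u(v+r)+D\bigl(ut+(v+r)s\bigr),\qquad mn\equiv uv+D(ut+vs).
\]
For fixed $u$ and $v$, put $G_1(w)=G(u(v+r)+Dw)$, $G_2(w)=G(uv+Dw)$ and
\[
\Phi(w)=\sum_sG_1(w+(v+r)s)\,\overline{G_2(w+vs)}\,e(ks/D).
\]
The quantity to be estimated is at most $\sum_{u,v}\sum_t|\Phi(ut)|$.

Expand $G_i(w)=\sum_hc_i(h)e(hw/D)$. Parseval's identity gives
$\sum_h|c_1(h)|^2=1$. The function $G_2$ is a cyclic translate of the function
$w\mapsto F(u_0+Dw)$, $0\le w<D$, where $u_0=uv\bmod D$. So Lemma
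\ref{lem:fourier} gives $|c_2(h)|\le2D^{-\eta}$. Inserting the expansions and
summing over $s$, we find
\[
\Phi(w)=D\sum_je(jw/D)\sum_{h:\ rh+vj+k\equiv0\ (D)}c_1(h)\overline{c_2(h-j)}.
\]
The congruence has at most $(r,D)$ solutions $h$ for each $j$, and at most $(v,D)$
solutions $j$ for each $h$. By Parseval and Cauchy--Schwarz,
\[
\sum_w|\Phi(w)|^2
\le D^3(r,D)\sum_{h,j:\ rh+vj+k\equiv0\ (D)}|c_1(h)|^2|c_2(h-j)|^2
\le4(r,D)(v,D)D^{3-2\eta}.
\]
Finally, $t\mapsto ut$ is $(u,D)$-to-one, so
\[
\sum_t|\Phi(ut)|\le\Bigl(D\,(u,D)\sum_w|\Phi(w)|^2\Bigr)^{1/2}
\le2\rho(u)\rho(v)\rho(r)D^{2-\eta}.
\]
We conclude by summing over $u$ and $v$ with \eqref{eq:rho}.
\end{proof}

\section{Sums of type II}\label{sec:II}

Let $1\le M\le N$ and $\vartheta$ be real numbers, let $I$ be an interval, and let
$(a_m)_{1\le m\le M}$ and $(b_n)_{1\le n\le N}$ be complex sequences, with
$\ell^2$ norms $\|a\|_2$ and $\|b\|_2$. Put
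\[
S_{II}=\sum_{\substack{m\le M,\ n\le N\\ mn\in I}}a_mb_nF(mn)e(\vartheta mn).
\]

\begin{proposition}\label{prop:II}
We have $|S_{II}|\ll\|a\|_2\|b\|_2\,(MN\log(KN))^{1/2}\,KM^{-\eta/32}$.
\end{proposition}

\begin{proof}
Put $R=\lceil M^{\eta/16}\rceil\le2N$, and cut $[1,N]$ into $O(N/R)$ intervals
$J$, each containing at most $R$ integers. Let $S_J$ be the part of $S_{II}$ with
$n\in J$, and let
\[
C(n,n')=\sum_{\substack{m\le M\\ mn,\,mn'\in I}}
F(mn')\overline{F(mn)}\,e(\vartheta m(n'-n)).
\]
The Cauchy--Schwarz inequality in $m$ gives
\[
|S_J|^2\le\|a\|_2^2\sum_{n,n'\in J}\overline{b_n}b_{n'}C(n,n')
\le\|a\|_2^2\Bigl(\sum_{n\in J}|b_n|^2\Bigr)
\Bigl(M+\sum_{\substack{n,n'\in J\\ n\ne n'}}|C(n,n')|\Bigr).
\]
Taking square roots and summing over $J$, again by Cauchy--Schwarz, we get
\begin{equation}\label{eq:CS}
|S_{II}|^2\ll\|a\|_2^2\|b\|_2^2\Bigl(\frac{MN}R+\sum_{1\le r<R}C_r\Bigr),
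\qquad C_r=\sum_{1\le n\le N-r}|C(n,n+r)|.
\end{equation}

Let $D$ be the least power of $q$ with $D^2>KMR^3$, and define $Q$ and $G$ as in
Lemma \ref{lem:key}. Then $M<Q\ll KMR^3$, and $A=Q/K$ is a power of $q$ exceeding
$MR^3$. By Lemma \ref{lem:split},
\[
F(m(n+r))\overline{F(mn)}=G(m(n+r))\overline{G(mn)}
\]
unless $\lfloor m(n+r)/A\rfloor\ne\lfloor mn/A\rfloor$. For given $m\le M$ and
$1\le r<R$, the number of such exceptional $n$ is at most
\[
\sum_{1\le n\le N-r}\Bigl(\Bigl\lfloor\frac{m(n+r)}A\Bigr\rfloor
-\Bigl\lfloor\frac{mn}A\Bigr\rfloor\Bigr)\le\frac{rmN}A\le\frac N{R^2},
\]
since the sum telescopes along each class modulo $r$. Replacing $F$ by $G$
therefore changes $C_r$ by at most $2MN/R^2$.

In $C(n,n+r)$, the variable $m$ runs over a subinterval of $[0,Q)$. We complete
this sum by Lemma \ref{lem:complete}, with $Z=Q$ and $\vartheta r$ in place of
$\vartheta$; the weights do not depend on $n$. The completed sums have period $Q$
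in $n$, and $[1,N]$ is covered by at most $N/Q+1$ periods. Thus Lemma
\ref{lem:key} yields
\[
C_r\ll\frac{MN}{R^2}+\rho(r)(N+Q)QD^{-\eta}\log2Q
\ll\frac{MN}{R^2}+\rho(r)MNK^2R^6M^{-\eta/2}\log(KN),
\]
where we used $M\le N$ and $D\ge M^{1/2}$. By \eqref{eq:rho}, the bracket in
\eqref{eq:CS} is
\[
\ll MN\bigl(R^{-1}+K^2R^7M^{-\eta/2}\log(KN)\bigr)
\ll MNK^2M^{-\eta/16}\log(KN).\qedhere
\]
\end{proof}

\section{End of the estimate}\label{sec:end}

\begin{theorem}\label{thm:fixed}
For all $p\ge1$, $x\ge2$ and $\vartheta\in\R$,
\[
\Bigl|\sum_{n\le x}\Lambda(n)F_p(n)e(\vartheta n)\Bigr|
\ll q^p\,x^{1-\eta_p/160}(\log x)^4,
\]
and the same bound holds with $\mu$ in place of $\Lambda$.
\end{theorem}

\begin{proof}
We may assume $K\le x^{1/20}$, since otherwise the bound follows from
\eqref{eq:elementary}. Let $U=x^{1/5}$, and write $\mu=\mu_0+\mu_1$ and
$\Lambda=\Lambda_0+\Lambda_1$, where the index $0$ denotes the restriction to
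$n\le U$. Vaughan's identities (see \cite[Section 13.4]{IK}) read
\begin{align*}
\Lambda&=\Lambda_0+\mu_0*\log{}-\mu_0*\Lambda_0*1+\mu_1*\Lambda_1*1,\\
\mu&=2\mu_0-\mu_0*\mu_0*1+\mu_1*\mu_1*1.
\end{align*}
They follow on expanding the last terms, since $\mu*1$ is the unit for Dirichlet
convolution and $\Lambda*1=\log$. We sum each term against $F(n)e(\vartheta n)$
over $n\le x$.

The terms $\Lambda_0$ and $2\mu_0$ contribute $O(U)$. To $\mu_0*\Lambda_0*1$ and
$\mu_0*\mu_0*1$ we apply Proposition \ref{prop:I} with $m=m_1m_2$, where
$m_1,m_2\le U$. By \eqref{eq:rho}, they contribute
\[
\ll x^{1-\eta/10}(\log x)^2\sum_{m_1,m_2\le U}\frac{\rho(m_1)\rho(m_2)}{m_1m_2}
\ll x^{1-\eta/10}(\log x)^4.
\]
The same bound holds for $\mu_0*\log$, by Proposition \ref{prop:I} and partial
summation.

The last term of each identity contributes
\[
\sum_{\substack{m,n>U\\ mn\le x}}\mu(m)\beta(n)F(mn)e(\vartheta mn),
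\]
where $\beta=\Lambda_1*1$ or $\beta=\mu_1*1$. Thus $|\beta(n)|\le\log n$ or
$|\beta(n)|\le\tau(n)$, and in both cases
$\sum_{n\le y}|\beta(n)|^2\ll y(\log x)^3$ for $1\le y\le x$. Split the sum into
$O(\log x)$ ranges $Y<m\le2Y$ with $U\le Y<x/U$. In such a range $n\le x/Y$, and
both $2Y$ and $x/Y$ exceed $U$. We apply Proposition \ref{prop:II} with $M$ the
smaller and $N$ the larger of these two numbers, exchanging the variables if
necessary. Each range contributes $\ll Kx\,U^{-\eta/32}(\log x)^2$, and
$U^{-\eta/32}=x^{-\eta/160}$.
\end{proof}

\section{Passage to a growing function $P$}\label{sec:P}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma$ be either of the two sums in the theorem, so that $|\Sigma|\ll x$.
Put $p=P(L)$, $K=q^p$ and $\eta=\eta_p$. We claim that
\begin{equation}\label{eq:claim}
|\Sigma|\ll x^{1-3\eta/800}(\log x)^3.
\end{equation}
If $K>\log x$, then $\eta\log x\le\eta K<1$, and \eqref{eq:claim} follows from
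$|\Sigma|\ll x$. Suppose that $K\le\log x$. For $0\le k\le L$ and
$q^k\le n<q^{k+1}$ we have $f_P(n)=F_{P(k)}(n)$, with $q^{P(k)}\le\log x$ and
$\eta_{P(k)}\ge\eta$. The corresponding part of $\Sigma$ is a difference of two
sums, each of which is either covered by Theorem \ref{thm:fixed} or has at most
one term. Hence
\[
|\Sigma|\ll(\log x)^5\sum_{0\le k\le L}q^{k(1-\eta/160)}
\ll x^{1-\eta/160}(\log x)^5.
\]
Multiplying the power $3/5$ of this bound by the power $2/5$ of the bound
$|\Sigma|\ll x$ gives \eqref{eq:claim}.

It remains to compare $\eta$ with $\gamma_P$. We have $\sigma/K\le3/5$. Since
$\log(5/2)<14/15$, convexity gives $-\log(1-z)\le14z/9$ for $0\le z\le3/5$. So, by
\eqref{eq:gamma},
\[
\gamma_P(l,L)=\frac{-l\log(1-\sigma/K)}{p\log q}\le14\,\eta l\qquad(l\ge0).
\]
Therefore
\[
\frac1{32}\,\gamma_P(L/120,L)\le\frac{14}{3840}\,\eta L\le\frac{3}{800}\,\eta L.
\]
As $q^L\le x$, the estimate \eqref{eq:claim} implies \eqref{eq:main}.
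\end{proof}

\end{document}
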